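# A Serre–Swan theorem for coisotropic algebras without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Serre–Swan theorems of Dippell–Menke–Waldmann and Dippell–Kern concern a closed submanifold with a simple distribution. We prove a Serre–Swan theorem for an arbitrary closed subset with an arbitrary equivalence relation. We show that the original statements remain true, unchanged, for the singular orbit foliations of source-connected proper Lie groupoids. For regular foliations with closed leaves of finite holonomy, they hold if and only if the leaf space is a Hausdorff orbifold with its natural charts. We also prove a converse on compact manifolds, and show that their validity is not a topological property of a singular foliation.

## 1. Known results

Let $C\subseteq M$ be a closed submanifold and $D\subseteq TC$ a smooth integrable distribution. The associated coisotropic (or constraint) algebra consists of $C^\infty(M)$, the functions that are leafwise constant on $C$, and the functions that vanish on $C$. The distribution is *simple* if $C/D$ is a Hausdorff manifold and $C\to C/D$ is a submersion.

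- Dippell, Menke and Waldmann [DMW] proved that, for simple $D$, finitely generated regular projective modules are equivalent to triples of vector bundles with a holonomy-free $D$-connection. For general $D$ they showed that every such module comes from a triple. They did not determine which triples occur, apart from examples on $\mathbb R$ and $\mathbb R^2$.
- Dippell [Di] and Dippell–Kern [DK, Theorem 3.32] proved a version for *strong* modules, again for simple $D$.

These are the strongest results I know of. The introduction of [DMW] asks for which non-simple distributions the equivalence holds and when it breaks down. It also asks for an analogue for discrete group actions. We address both questions, for both kinds of modules. We do not discuss the tensor products studied in [Di, DK].

## 2. Setting and new results

Manifolds are Hausdorff and second countable. Let $C\subseteq M$ be **any closed subset** and $\sim$ **any equivalence relation** on $C$. A function on $C$ is smooth if it extends smoothly to $M$; this is a local condition. Put
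$$A_{\rm tot}=C^\infty(M),\qquad A_N=\{f: f(x)=f(y)\text{ if }x\sim y\},\qquad A_0=\{f:f|_C=0\},$$
and $A_{\rm red}=A_N/A_0$.

A *bundle* on $C$ or $M$ is the image of a smooth idempotent matrix. On a manifold these are exactly the vector bundles of bounded, locally constant rank (the classical Serre–Swan theorem, see [Ne]). Under the connectedness assumptions of [DMW, DK], all ranks below are constant. Bundles have local frames, so orthogonal projections onto subbundles are smooth. For bundles on $M$, sections and bundle maps given over $C$ extend to $M$.

A *transport* on a bundle $V\to C$ is a family of linear isomorphisms $\tau_{yx}:V_x\to V_y$, for $x\sim y$, with $\tau_{zy}\tau_{yx}=\tau_{zx}$. No continuity is assumed. A smooth section $s$ is *invariant* if $s(y)=\tau_{yx}s(x)$ whenever $x\sim y$. We call $V$ **generated** if every vector of $V$ is a value of an invariant section.

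There are two types of quadruples $E=(E_{\rm tot},E_N,E_0,\tau)$. In both, $E_{\rm tot}$ is a bundle on $M$.

- **Weak type**, as in [DMW]. Here $E_N\subseteq E_{\rm tot}$ is a subbundle over $M$, $\tau$ is a transport on the *core* $E_N|_C$, and $E_0\subseteq E_N|_C$ is an invariant subbundle.
- **Strong type**, as in [DK]. Here $E_0\subseteq E_N\subseteq E_{\rm tot}|_C$ are subbundles over $C$, and $\tau$ is a transport on the *core* $E_N/E_0$.

Morphisms are bundle maps over $\mathrm{id}_M$ that preserve both subbundles and intertwine the transports. We call $E$ generated if its core is generated.

The module $\Gamma(E)$ has three components:

- $\Gamma(E)_{\rm tot}$ consists of all smooth sections of $E_{\rm tot}$.
- $\Gamma(E)_N$ consists of the sections that lie in $E_N$ wherever $E_N$ is defined and induce an invariant section of the core.
- $\Gamma(E)_0$ consists of the elements of $\Gamma(E)_N$ that lie in $E_0$ over $C$.

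Morphisms of such modules are $A_{\rm tot}$-linear maps preserving the $N$- and $0$-components.

In each type, the trivial line bundle with the identity transport gives three *basic* quadruples. Their modules are:

| quadruple | weak type | strong type |
|---|---|---|
| $\varepsilon_{\rm tot}=(\mathbb R,0,0)$ | $(A_{\rm tot},0,0)$ | $(A_{\rm tot},A_0,A_0)$ |
| $\varepsilon_N=(\mathbb R,\mathbb R,0)$ | $(A_{\rm tot},A_N,A_0)$ | $(A_{\rm tot},A_N,A_0)$ |
| $\varepsilon_0=(\mathbb R,\mathbb R,\mathbb R)$ | $(A_{\rm tot},A_N,A_N)$ | $(A_{\rm tot},A_{\rm tot},A_{\rm tot})$ |

Let $\mathsf{Proj}$ be the category of direct summands of finite sums of the modules in the relevant column. In the weak type these are the finitely generated regular projective modules of [DMW, §2.4]. In the strong type this restates the dual-basis definition of [DK, §2.3].

**Theorem A.** *For every $(M,C,\sim)$ and in both types, $\Gamma$ is an equivalence from the category of generated quadruples to $\mathsf{Proj}$.*

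*For generated $E$, the reduction $\Gamma(E)_N/\Gamma(E)_0$ is the module of invariant sections of $E_N|_C/E_0$. If this bundle has rank at most $r$, the reduction is a direct summand of $A_{\rm red}^{\,r+\dim M}$. If $C$ is a submanifold, $\dim M$ can be replaced by*
$$q=\max_{x\in C}\dim\{d_xf: f\in C^\infty(C)\text{ invariant}\}.$$

Being generated involves no finiteness condition, and $C$ need not be compact. The bound $r+q$ is sharp. On $\mathbb{RP}^q$ with the equality relation, the sum of the tautological line bundle and $\mathbb R^{r-1}$ needs $r+q$ generators, because any complement has $w_q\ne0$.

Now let $C$ be a closed submanifold and $D$ a smooth integrable distribution, possibly singular. Let $\sim$ mean "on the same leaf". A *$D$-connection* is the restriction of a connection to $D$. It is *holonomy-free* if parallel transport within leaves is path-independent, in which case it defines a transport. Consider three statements.

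- **(SS$_w$)** and **(SS$_s$)**: $\Gamma$ is an equivalence from *all* weak, respectively strong, quadruples with a holonomy-free $D$-connection on the core to $\mathsf{Proj}$.
- **(L)**: every bundle on $C$ with a holonomy-free $D$-connection is generated.

The first two are the conclusions of [DMW] and [DK].

**Theorem B.** *Every generated transport comes from a unique holonomy-free $D$-connection. Statement (SS$_s$) is equivalent to (L). Statement (SS$_w$) is equivalent to (L) for those bundles that extend to $M$.*

**Theorem C.** *Let $\mathcal G\rightrightarrows Y$ be a proper Lie groupoid over an embedded submanifold $Y\subseteq M$. Let $C\subseteq Y$ be an invariant subset, closed in $M$, with the orbit relation.*

1. *A transport is generated if and only if $g\mapsto\tau_{\mathbf t(g)\mathbf s(g)}$ is smooth on $\mathcal G|_C$. Thus the generated bundles are the smooth equivariant bundles on which all isotropy groups act trivially.*
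2. *If $C=Y$ and $\mathcal G$ is source-connected, then (SS$_w$) and (SS$_s$) hold for the orbit distribution.*

Part 1 covers proper actions of discrete groups and singular zero levels of equivariant momentum maps of proper actions. Part 2 covers every action of a compact connected Lie group on $C$, with arbitrary stabilizers.

Call a regular $D$ *of orbifold type* if the following two conditions hold.

- The leaf space $C/D$ is Hausdorff.
- Every point is the centre of a transversal ball $B$ on which its holonomy group acts, by holonomy transformations, as a finite orthogonal group $H$, and the leaves meet $B$ exactly in the $H$-orbits.

**Theorem D.** *Let $D$ be regular.*

1. *Suppose all leaves are closed subsets of $C$ and have finite holonomy. For any ambient $M$, each of (SS$_w$) and (SS$_s$) holds if and only if $D$ is of orbifold type. If all holonomy groups are trivial, each holds if and only if $D$ is simple.*
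2. *Suppose $C$ is compact and connected, and the Bott connection on $TC/D$ is holonomy-free. Then (L) holds if and only if $D$ is simple. The same is therefore true of (SS$_s$) for any $M$, and of (SS$_w$) for $M=C$.*

## 3. Finite generation

We use a general-position argument of Whitney type. It is carried out on $M$ or $C$, so it needs no structure on the quotient.

**Proposition 1.** *Let $V$ be generated and of rank at most $r$. Put $n=r+\dim M$, or $n=r+q$ if $C$ is a submanifold. There are smooth bundle maps $p:C\times\mathbb R^n\to V$ and $i:V\to C\times\mathbb R^n$ with*
$$pi=\mathrm{id},\qquad p_y=\tau_{yx}p_x,\qquad i_y\tau_{yx}=i_x.$$

*Proof.* First let $n=r+\dim M$. Write $V\subseteq C\times\mathbb R^m$. Let $S\subseteq C^\infty(M,\mathbb R^m)$ consist of the maps that restrict to invariant sections of $V$. It is defined by pointwise linear conditions, so it is closed and hence a Fréchet space.

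For $x\in C$ choose $t=(t_1,\dots,t_\rho)\in S^\rho$ giving a basis of $V_x$. On some open neighbourhood $U\subseteq M$ of $x$, the columns of $t$ are independent and frame $V|_{U\cap C}$. Choose a compact neighbourhood $K\subseteq U\cap C$ of $x$ in $C$. Countably many such sets $K$ cover $C$.

For $\sigma\in S^n$ put
$$a=(t^\top t)^{-1}t^\top\sigma:U\to\mathbb R^{\rho\times n}.$$
Then $\sigma=ta$ on $U\cap C$. So $\sigma$ spans $V|_K$ exactly when $a$ has rank $\rho$ on $K$. This is an open condition on $\sigma$.

It is also dense. For a constant matrix $b$, replacing $\sigma$ by $\sigma+tb\in S^n$ replaces $a$ by $a+b$. The matrices of rank $j<\rho$ form a manifold $\Sigma_j$ of codimension
$$(\rho-j)(n-j)\ge n-r+1>\dim M.$$
Every bad $b$ lies in the image of one of the maps
$$U\times\Sigma_j\to\mathbb R^{\rho\times n},\qquad (y,z)\mapsto z-a(y).\tag{1}$$
These images have measure zero, so there are arbitrarily small good $b$.

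By Baire's theorem, some $\sigma\in S^n$ spans every fibre. Put $p_x=\sigma(x)$, and let $i_x$ be the inverse of $p_x|_{(\ker p_x)^\perp}$. In the frame $t$ we have $i=a^\top(aa^\top)^{-1}$, so $i$ is smooth. Invariance gives $p_y=\tau_{yx}p_x$. Hence $\ker p_y=\ker p_x$, and therefore $i_y\tau_{yx}=i_x$.

Now let $C$ be a submanifold. Keep the map $i$ just constructed and repeat the argument with $n=r+q$. On $U\cap C$,
$$a=\big((it)^\top(it)\big)^{-1}(it)^\top(i\sigma).$$
The entries of $it$ and $i\sigma$ are invariant smooth functions on all of $C$. Thus the differential of $a|_{U\cap C}$ has rank at most $q$, while $\Sigma_j$ has codimension greater than $q$. The restriction of (1) to $(U\cap C)\times\Sigma_j$ therefore has only critical points, and its image is null by Sard's theorem. The rest is unchanged. ∎

**Corollary 2.** *An invariant subbundle of a generated bundle has an invariant complement, and both summands are generated.*

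*Proof.* The metric $\langle iv,iw\rangle$ is smooth and invariant. The two orthogonal projections therefore commute with the transport, and they send invariant sections to invariant sections. ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A

**Step 1: full faithfulness.** Let $E$ be generated. We claim that every vector of $E_N$ is a value of an element of $\Gamma(E)_N$, and every vector of $E_0$ is a value of an element of $\Gamma(E)_0$.

In the weak type, use bump functions at points outside $C$. At points of $C$, extend invariant sections to sections of $E_N$, using Corollary 2 for $E_0$.

In the strong type, every section of $E_0$ extends to an element of $\Gamma(E)_0$. For $v\in E_N$, lift an invariant section through $[v]$ to $E_N$. Correct its value by a section of $E_0$ and extend it to $M$. This proves the claim.

A module morphism $\Gamma(E)\to\Gamma(E')$ is $C^\infty(M)$-linear, so it is induced by a unique bundle map $\Phi$. By the claim, $\Phi$ preserves both subbundles. Let $\bar\Phi$ be the induced map of cores. For a vector $v$ of the core at $x$, choose an element of $\Gamma(E)_N$ whose core section $\bar s$ satisfies $\bar s(x)=v$. Since $\bar\Phi\bar s$ is invariant,
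$$\bar\Phi\tau_{yx}v=\bar\Phi\bar s(y)=\tau'_{yx}\bar\Phi v.$$
So $\Phi$ is a morphism of quadruples.

**Step 2: a generated $E$ is a retract of a finite sum of basic quadruples.** In the weak type, first choose a complement $W'$ of $E_N$ in $E_{\rm tot}$. The summand $(W',0,0)$ is a retract of a sum of copies of $\varepsilon_{\rm tot}$. So in the weak type we may assume $E_N=E_{\rm tot}$.

In either type, now write
$$E_{\rm tot}|_C=E_0\oplus Q\oplus W,\qquad E_N|_C=E_0\oplus Q.$$
In the weak type, $W=0$ and $Q$ is the invariant complement from Corollary 2. In the strong type, the complements are arbitrary and $Q\cong E_N/E_0$ carries the transport.

Express each summand as a retract of a trivial bundle on $C$. Use Proposition 1 for $Q$, and in the weak type also for $E_0$. Extend the resulting maps arbitrarily to $M$. We obtain a quadruple
$$F=\varepsilon_0^{n_0}\oplus\varepsilon_N^{n_1}\oplus\varepsilon_{\rm tot}^{n_2},$$
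with $n_2=0$ in the weak type, and bundle maps $i:E_{\rm tot}\to F_{\rm tot}$ and $p:F_{\rm tot}\to E_{\rm tot}$ such that $Z=1-pi$ vanishes on $C$.

For the quadruples now involved, being a morphism depends only on the restriction to $C$. In the weak type this is because their $N$-bundles equal their total bundles. So $i$ and $p$ are morphisms.

We remove the error $Z$ algebraically, in the spirit of Milnor patching [Mi, §2]. Choose bundle maps $j:E_{\rm tot}\to M\times\mathbb R^m$ and $k:M\times\mathbb R^m\to E_{\rm tot}$ with $kj=1$. Define
$$I=\begin{pmatrix}i\\ jZ\end{pmatrix}:E\to F\oplus\varepsilon_N^m,\qquad P=\begin{pmatrix}(1+Z)p& Zk\end{pmatrix}:F\oplus\varepsilon_N^m\to E.$$
Over $C$ these equal $(i,0)$ and $(p,0)$, so they are morphisms. Moreover,
$$PI=(1+Z)(1-Z)+Z^2=1.$$
Hence $\Gamma(E)\in\mathsf{Proj}$.

**Step 3: essential surjectivity.** This is the idempotent construction also used in [DMW]. An object of $\mathsf{Proj}$ is the image of an idempotent on $\Gamma(F)$, where $F$ is a finite sum of basic quadruples. By Step 1 this idempotent is $\Gamma(e)$ for an idempotent morphism $e$ of $F$.

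The images $eF_{\rm tot}$, $eF_N$ and $eF_0$ are bundles. Their core is the image of the idempotent that $e$ induces on the core of $F$; in the strong type this uses $eF_N\cap F_0=eF_0$. It therefore inherits a generated transport. We obtain a generated quadruple $eF$ through which $e$ splits. So $\Gamma(eF)$ is the image of $\Gamma(e)$.

**Step 4: reduction.** The natural map from $\Gamma(E)_N$ to the invariant sections of $E_N|_C/E_0\cong Q$ has kernel $\Gamma(E)_0$. It is surjective, because invariant sections of $Q$ extend to elements of $\Gamma(E)_N$. The maps $i,p$ of Proposition 1 for $Q$ exhibit its target as a direct summand of $A_{\rm red}^n$. ∎

### Proof of Theorem B

We use two elementary lemmas from [DMW, §3.1 and §4.1]. A section is parallel along $D$ exactly when it is invariant under parallel transport within leaves. A bundle map intertwines two $D$-connections exactly when it intertwines these transports. In particular, the transport determines the $D$-connection, and the categories in (SS$_w$) and (SS$_s$) are full subcategories of ours.

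Given a generated transport $\tau$, take $i,p$ from Proposition 1 and put $\nabla s=p\,d(is)$. This is a connection. If $s$ is invariant, then $is$ is leafwise constant, so $s$ is parallel along leaves. Such sections pass through every vector. Hence parallel transport along any leafwise path equals $\tau$.

The two subcategories thus contain all generated quadruples. If all objects of one of them are generated, Theorem A gives the equivalence. Conversely, suppose the equivalence holds. For any object $E$, Theorem A gives a generated $E'$ with $\Gamma(E')\cong\Gamma(E)$. Then $E\cong E'$, so $E$ is generated.

It remains to identify the possible cores. Every $V\subseteq C\times\mathbb R^m$ is the core of the strong quadruple $(M\times\mathbb R^m,V,0,\nabla)$. A weak core extends to $M$. Conversely, if $\widetilde V$ extends $V$, then $V$ is the core of the weak quadruple $(\widetilde V,\widetilde V,0,\nabla)$. ∎

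## 5. Proof of Theorem C

We use the standard averaging technique for proper groupoids [Cr]. For proper group actions on manifolds, compare [Ro, §2.5].

**Part 1.** If $\tau$ is generated, then $\tau_{yx}=p_yi_x$, which is smooth.

Conversely, suppose $\tau$ is smooth, and write $V\subseteq C\times\mathbb R^m$. Given $v\in V_{x_0}$, choose a smooth section $\sigma$ with $\sigma(x_0)=v$. The function
$$F(g)=\tau_{\mathbf s(g)\mathbf t(g)}\,\sigma(\mathbf t(g))$$
is smooth on the closed subset $\mathcal G|_C=\mathbf s^{-1}(C)$. Extend it smoothly to $F:\mathcal G\to\mathbb R^m$.

Right translation of a positive density on the Lie algebroid gives a smooth right-invariant family of positive densities $\mu^x$ on the source fibres. For $\chi\in C_c^\infty(Y)$ put
$$\sigma_\chi(x)=\int_{\mathbf s^{-1}(x)}\chi(\mathbf t(g))\,F(g)\,d\mu^x(g).$$
Since $\mathcal G$ is proper, $\mathbf s$ is proper on $\mathbf t^{-1}(\operatorname{supp}\chi)$. Thus $\sigma_\chi$ is smooth on $Y$, and over $C$ it is a section of $V$.

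For an arrow $h:x\to y$ over $C$ and $g\in\mathbf s^{-1}(y)$, we have $\tau_{yx}F(gh)=F(g)$. Right invariance of the densities now shows that $\sigma_\chi|_C$ is invariant.

Take $\chi\ge0$ with support shrinking to $x_0$, normalized by $\int\chi\circ\mathbf t\,d\mu^{x_0}=1$. The map $\mathbf t:\mathbf s^{-1}(x_0)\to Y$ is proper. So the support of $\chi\circ\mathbf t$ in this fibre eventually lies in any given neighbourhood of the isotropy group, on which $F=v$. Hence $\sigma_\chi(x_0)\to v$. The values at $x_0$ of invariant sections form a linear subspace of $V_{x_0}$, which is closed and therefore contains $v$.

**Part 2.** By Part 1 and Theorem B, it suffices to show that the transport of a holonomy-free $D$-connection is smooth. Let $\Omega\subseteq\mathcal G$ be the open set of arrows near which it is smooth.

Near a unit, choose coordinates $(x,\xi)$ in which $\mathbf s(x,\xi)=x$ and the units are given by $\xi=0$. The leafwise path $\theta\mapsto\mathbf t(x,\theta\xi)$, $0\le\theta\le1$, joins the source of $(x,\xi)$ to its target. It depends smoothly on $(x,\xi)$, and so does parallel transport along it. Thus $\Omega$ contains the units.

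The set $\Omega$ is closed under inversion. It is closed under products because the transport is multiplicative and groupoid multiplication is a submersion. An open subgroupoid containing all units of a source-connected groupoid is the whole groupoid. ∎

## 6. Proof of Theorem D

Write $d_Du=du|_D$. Let $\mathcal Z$ be the space of smooth sections of $D^*$ whose integral over every leafwise loop vanishes. It is closed in the $C^\infty$ topology, hence Fréchet.

**Lemma 3.** *Each of (SS$_w$) and (SS$_s$) implies $\mathcal Z=d_DC^\infty(C)$.*

*Proof.* Clearly $d_DC^\infty(C)\subseteq\mathcal Z$. For $\alpha\in\mathcal Z$, the operator $d_D+\alpha$ is a holonomy-free $D$-connection on the trivial line bundle, and this bundle extends to $M$. Theorem B and Proposition 1 give functions $s_1,\dots,s_n$ without common zeros such that $d_Ds_j=-\alpha s_j$. Then $u=-\frac12\log\sum s_j^2$ satisfies $d_Du=\alpha$. ∎

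### Part 1: sufficiency

Let $D$ be of orbifold type, and let $V$ carry a holonomy-free $D$-connection. Given $v\in V_x$, take the ball $B$ centred at $x$ and its group $H$. Choose a compactly supported section $\sigma$ of $V|_B$ with $\sigma(x)=v$, and put
$$\bar\sigma(b)=\frac1{|H|}\sum_{h\in H}\tau_{b,hb}\,\sigma(hb).$$
Holonomy transformations are locally realized by smooth families of leafwise paths, so $\bar\sigma$ is smooth. It has compact support, and $\bar\sigma(x)=v$. It is invariant on $B$ because the leaves meet $B$ in the $H$-orbits.

Parallel transport extends $\bar\sigma$ to a smooth invariant section on the open saturation of $B$. The saturation of $\operatorname{supp}\bar\sigma$ is closed, since its image in the Hausdorff space $C/D$ is compact. So the section extends smoothly by zero. This proves (L).

### Part 1: necessity

Assume $\mathcal Z=d_DC^\infty(C)$.

**Step 1: a uniform bound.** This step is modelled on the functional-analytic study of global solvability of a single vector field [DH, §6.4].

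Let $K\subseteq C$ be compact. For $y\sim z$ in $K$, integration along a leafwise path from $y$ to $z$ defines a continuous functional $\ell_{yz}$ on $\mathcal Z$. This family is pointwise bounded, because
$$|\ell_{yz}(d_Du)|\le2\sup_K|u|.$$
By Banach–Steinhaus, all the $\ell_{yz}$ are bounded by a constant times one $C^k$ seminorm over one compact set. Hence there is a relatively compact open set $W\supseteq K$ such that, for $u\in C^\infty(C)$,
$$d_Du|_W=0\quad\Longrightarrow\quad u(y)=u(z)\ \text{ for all }y\sim z\text{ in }K.\tag{2}$$

**Step 2: first integrals near a leaf.** Fix $x\in C$, with leaf $L$. Since $L$ is closed, it is embedded. By Bochner linearization, its finite holonomy group $H$ acts orthogonally on a small transversal ball $B$ centred at $x$. Choose an $H$-invariant polynomial map $f=(f_1,\dots,f_m):B\to\mathbb R^m$ that separates orbits and has $f_1(b)=|b|^2$.

Consider the sheaf of $\mathbb R^m$-valued smooth functions killed by $d_D$. Its restriction to $L$ is locally constant, and its monodromy is the holonomy action on germs on $B$. Thus $f$ defines a section of this sheaf over $L$. A section of a sheaf over a closed subset of a paracompact space extends to a neighbourhood [Go, II.3.3.1]. We obtain an open set $O\supseteq L$ and a smooth map $F:O\to\mathbb R^m$ with $d_DF=0$ and $F|_B=f$ near $x$.

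Near each point of $L$, the component $F_1$ is the squared norm in suitable transverse coordinates. After shrinking $O$, we therefore have $F_1>0$ on $O\setminus L$.

**Step 3: cutting off.** Let $K$ be any compact neighbourhood of $x$, and take $W$ as in (2). The set $L\cap\overline W$ is compact. Choose $\chi\in C_c^\infty(O)$ equal to $1$ on an open set $O'\supseteq L\cap\overline W$.

The compact set $(\operatorname{supp}\chi\setminus O')\cap\overline W$ misses $L$. So $F_1>\epsilon$ on it for some $\epsilon>0$. Let $\varphi\in C^\infty(\mathbb R^m)$ vanish where the first coordinate is at least $\epsilon$, and put
$$u_\varphi=\chi\cdot(\varphi\circ F)\in C^\infty(C).$$
Then $d_Du_\varphi=(\varphi\circ F)\,d_D\chi$ vanishes on $W$. By (2), $u_\varphi$ takes equal values at equivalent points of $K$.

**Step 4: conclusion.** Shrink $B$ so that $B\subseteq K\cap O'$, $F|_B=f$ and $f_1<\epsilon$ on $B$. If $b\sim b'$ in $B$, then $\varphi(f(b))=\varphi(f(b'))$ for every admissible $\varphi$. Hence $f(b)=f(b')$ and $b'\in Hb$. Conversely, each $H$-orbit lies in a leaf.

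Given $x'\notin L$, run Step 3 with $K$ also a neighbourhood of $x'$, and with $x'$ removed from $O$. Take $\varphi=1$ near $F(x)$. Then $u_\varphi=1$ near $x$ and $u_\varphi=0$ near $x'$. So small open neighbourhoods of $x$ and $x'$ have disjoint saturations. Saturations of open sets are open, and hence $C/D$ is Hausdorff. Thus $D$ is of orbifold type.

If all holonomy groups are trivial, the balls $B$ are charts of $C/D$, with holonomy transformations as transition maps. In that case, being of orbifold type is the same as being simple. ∎

### Part 2

A simple distribution satisfies (L) by Part 1. Conversely, assume (L).

The bundle $TC/D$ with the Bott connection is then generated. Its parallel sections are the classes of vector fields preserving $D$. Such vector fields therefore span $TC$, and they are complete because $C$ is compact. In other words, the foliation is *transversally complete*.

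We use Molino's structure theory for transversally complete foliations of compact connected manifolds, including Fedida's description of Lie foliations ([Mo1]; [Mo2, Chapter 4]). It gives the following.

- **(M1)** The leaf closures are the fibres of a fibre bundle. Around a fibre $\Lambda$ there is a trivialization $U\times\Lambda$ in which the leaves are the sets $\{u\}\times L$, with $L$ a leaf in $\Lambda$.
- **(M2)** For each fibre $\Lambda$ there are a connected, simply connected Lie group $G$, a homomorphism $h:\pi_1\Lambda\to G$ with dense image $\Pi$, and an $h$-equivariant fibration $\delta:\widetilde\Lambda\to G$. The fibres of $\delta$ are the leaves of the lifted foliation.
- **(M3)** There is a local system of finite-dimensional Lie algebras on $C$, the commuting sheaf, whose monodromy on each fibre $\Lambda$ is $\mathrm{Ad}\circ h$.

By (M2), $h$ kills leafwise loops. So does the monodromy $\mu$ of the commuting sheaf. Fix a fibre $\Lambda$. We show that its group $G$ is trivial.

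*The group $G$ is abelian.* Otherwise $\mathrm{Ad}\circ h$ is nontrivial, since $\Pi$ is dense. The group $\mu(\pi_1C)$ is finitely generated and linear, hence residually finite by Malcev's theorem. So there is a homomorphism $\lambda:\pi_1C\to\Delta$ to a finite group that factors through $\mu$ and is nontrivial on $\pi_1\Lambda$.

The associated flat bundle with fibre $\mathbb R[\Delta]$ is holonomy-free along $D$. On $\widetilde\Lambda$, an invariant section has the form $\sigma\circ\delta$, with $\sigma$ smooth and
$$\sigma(h(\gamma)g)=\lambda(\gamma)\sigma(g).$$
Thus $\sigma$ is invariant under a finite-index subgroup of $\Pi$. This subgroup is still dense, because $G$ is connected. So $\sigma$ is constant, and its value lies in the proper subspace fixed by $\lambda(\pi_1\Lambda)$. This contradicts (L).

*The group $G$ is trivial.* We now have $G=\mathbb R^k$. Suppose $k>0$. The finitely generated dense subgroup $\Pi$ then has rank greater than $k$. Hence some homomorphism $c:\Pi\to\mathbb R$ is not the restriction of a linear functional.

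Choose a closed one-form $\beta$ on $\Lambda$ with periods $c\circ h$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ at the point below $\Lambda$. Extend the form $\chi\beta$ on $U\times\Lambda$ by zero to $C$. Its restriction to $D$ lies in $\mathcal Z$, so it equals $d_Du$ for some $u$, by Theorem B and Lemma 3.

Let $w$ be a primitive of $\beta$ on $\widetilde\Lambda$. Then $w-u=\sigma\circ\delta$ for a smooth function $\sigma$ on $\mathbb R^k$, and
$$\sigma(g+\gamma)=\sigma(g)+c(\gamma)\qquad(\gamma\in\Pi).$$
So $d\sigma$ is invariant under a dense group of translations, and is constant. Then $c$ is the restriction of a linear functional, a contradiction.

Every fibre in (M1) is therefore a single leaf, and $D$ is simple. ∎

## 7. Examples

Theorem B is an exact criterion for all distributions. Theorem D turns it into a geometric one for two classes. The following examples show that the topology of the leaf space cannot decide the question in general.

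**Example 1: homeomorphic foliations with different answers.** Let $M=C=\mathbb R^2$. For the foliation by the level sets of $x^2+y^2$, both equivalences hold by Theorem C. For the homeomorphic foliation by the level sets of $H=x^4+y^4$, both fail. In fact, $\Gamma$ does not even take values in $\mathsf{Proj}$.

Here $D$ is spanned by $X=y^3\partial_x-x^3\partial_y$. The connection $d+x^2dy$ on the trivial line bundle is holonomy-free, because $\oint x^2dy=\iint2x\,dx\,dy=0$ for each oval. Let $S$ be its module of invariant sections, that is, the smooth solutions of $Xs=x^5s$.

We claim that every $s\in S$ is flat at $0$. Otherwise let $s_m$ be its lowest nonzero homogeneous Taylor term. Then $Xs_m=0$, so $s_m=cH^{m/4}$ with $c\neq0$. Since $H$ is squarefree, $m=4k$. The homogeneous polynomial $P=s_{m+3}/c$ satisfies
$$XP=x^5H^k.$$
On each complex line $y=\zeta x$ with $\zeta^4=-1$, the field $X$ is $\zeta^3x^2$ times the Euler field. If $k>0$, it follows that $P$ vanishes on these four lines. So $H$ divides $P$, and $P/H$ solves the same equation with $k-1$ in place of $k$.

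We are reduced to a cubic $P$ with $XP=x^5$. If $b$ is the coefficient of $x^2y$ in $P$, the coefficients of $x^5$ and $xy^4$ in $XP$ are $-b$ and $2b$. They cannot be $1$ and $0$, which proves the claim.

Flat functions are smoothly divisible by $H$, so $S=HS$. If $S$ were finitely generated over $A_N$, Nakayama's lemma would give an element $1+Hf$ annihilating $S$. All elements of $S$ would then vanish on one fixed neighbourhood of $0$. But $D$ is simple away from $0$, so there are nonzero invariant sections supported in arbitrarily small annuli. Hence $S$ is not finitely generated.

**Example 2: a regular foliation with Hausdorff leaf space where both equivalences fail.** Foliate $\mathbb C\setminus\{0\}$ by the level sets of $|\operatorname{Re}\sqrt z|$. The leaves are confocal parabolas and the negative real axis. They are closed and simply connected, and the leaf space is Hausdorff.

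The foliation is not simple: $z$ and $\bar z$ lie on the same leaf, so no vertical transversal through $-1$ injects into the leaf space. By Theorem D(1), both equivalences fail for every ambient $M$.

**Example 3: non-Hausdorff leaf spaces where the equivalence holds.** Let $C$ be the mapping torus of a diffeomorphism $f$ of a manifold $Y$, foliated by the suspension flow. Let $V\to C$ carry a holonomy-free $D$-connection, and suppose $V|_Y$ is trivial. Time-one parallel transport is a smooth map $A:Y\to GL_r(\mathbb R)$ whose product around each periodic orbit is $1$. Invariant sections correspond to smooth solutions of $s\circ f=As$.

(a) Let $Y=\mathbb R$ and $f(x)=x/2$. Then $V|_Y$ is always trivial, and $A(0)=1$. Since $A(x/2^k)-1=O(2^{-k})$ in every $C^j$ seminorm on compact sets, the limit
$$g(x)=\lim_{k\to\infty}A(x/2^k)\cdots A(x/2)A(x)$$
exists and is smooth and invertible. It satisfies $g(x)=g(x/2)A(x)$, so the columns of $g^{-1}$ form an invariant frame. Thus both equivalences hold for every $M$, although all other leaves accumulate on one closed orbit.

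(b) Let $f$ be a smooth transitive Anosov diffeomorphism of a compact manifold, and embed $C$ in $M=\mathbb R^m$. Bundles that extend to $M$ are trivial. Kalinin's Livšic theorem [Ka, Theorem 1.1] says that trivial periodic products imply $A(x)=g(fx)g(x)^{-1}$ for a Hölder map $g:Y\to GL_r(\mathbb R)$. This $g$ is smooth by [NT, Theorem 2.4], as noted in [Ka]. Its columns form an invariant frame. By Theorem B, (SS$_w$) holds, although there is a dense leaf.
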